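\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\rr}{\mathbb R}
\newcommand{\Torus}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\nq}{{\neq}}
\newcommand{\ini}{{\mathrm{in}}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\DeclareMathOperator{\re}{Re}

\title[A short proof of blow-up suppression]{A short proof of enhanced dissipation and blow-up suppression in a chemotaxis-fluid system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
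\begin{abstract}
We give a short proof of S.~He's theorem that the Patlak-Keller-Segel-Navier-Stokes system has global regular solutions of any mass near the Couette flow, and that their nonzero modes decay at the enhanced rate. The density and the vorticity are measured in a single norm with no vertical derivatives. One linear estimate and one product lemma serve for both equations.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}
We study the following Patlak-Keller-Segel-Navier-Stokes (PKS-NS) system on $\Torus\times\rr$, where $\Torus=\rr/2\pi\mathbb Z$:
\begin{equation}\label{PKSNS}
\left\{\begin{aligned}
&\pa_t n+y\pa_xn+u\cdot\na n+\kappa\na\cdot(n\na c)=\kappa\Delta n,&& (1-\Delta)c=n,\\
&\pa_t\omega+y\pa_x\omega+u\cdot\na\omega=\nu\Delta\omega+\kappa\na^\perp\cdot(n\na c),&& u=\na^\perp\Delta^{-1}\omega,\\
&(n,\omega)|_{t=0}=(n_\ini,\omega_\ini),&& \na^\perp=(-\pa_y,\pa_x).
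\end{aligned}\right.
\end{equation}
Cells of density $n$ diffuse and climb the gradient of a chemical $c$ which they produce. They are carried by a fluid of viscosity $\nu$, on which they exert the force $\kappa n\na c$. The fluid velocity is the Couette flow $(y,0)$ plus a perturbation $u$ with vorticity $\omega$.

On the plane, the classical PKS equation blows up when the mass exceeds $8\pi$ \cite{BDP}. A.~Kiselev and X.~Xu \cite{KX} showed that a prescribed mixing flow can prevent chemotactic blow-up, and J.~Bedrossian and S.~He \cite{BH} showed the same for shear flows. For a fluid near the Couette flow that is coupled to the cells by buoyancy, suppression was proved by L.~Zeng, Z.~Zhang and R.~Zi \cite{ZZZ}; see \cite{CWY,CCWZ} for recent developments. The buoyancy force is linear in $n$, whereas the force in \eqref{PKSNS} is quadratic. For this system, S.~He obtained the following result.

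\begin{theorem}[He, {\cite[Theorem 1.1]{He}}]\label{thm:He}
Let $s\ge5$ be an integer and $0<\kappa\le\nu\le1$. Let $0\le n_\ini\in L^1\cap H^s$, $|y|^2n_\ini\in L^1$ and $\omega_\ini\in H^s$. There are a universal $\delta\in(0,1)$, and constants $\ep_0\in(0,1)$ and $\mathcal B$ depending only on $\|n_\ini\|_{L^1\cap H^s}$, with the following property. If
\[
\|\omega_\ini\|_{H^s}\le\ep\nu^{1/2},\qquad \kappa=\ep\nu,\qquad 0<\ep\le\ep_0,
\]
then the regular solution of \eqref{PKSNS} is global, and
\begin{equation}\label{ED}
\big\|e^{\delta\kappa^{1/3}|\pa_x|^{2/3}t}n_\nq(t)\big\|_{L^2}+\big\|e^{\delta\kappa^{1/3}|\pa_x|^{2/3}t}\omega_\nq(t)\big\|_{L^2}\le\mathcal B,\qquad\forall t\ge0.
\end{equation}
\end{theorem}

Here we write $f=\sum_{k\in\mathbb Z}f_k(y)e^{ikx}$, so that $f_0$ is the $x$-average, and $f_\nq=f-f_0$. Our purpose is to give a short proof of Theorem \ref{thm:He}. We use the norm $\|f\|_\cA:=\sum_k\|f_k\|_{L^2(\rr)}$. By Parseval's identity, the Cauchy-Schwarz inequality and $\sum_k(1+k^2)^{-1}\le2\pi$,
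\begin{equation}\label{embed}
(2\pi)^{-1/2}\|f\|_{L^2}\le\|f\|_\cA\le\|f\|_{H^1}.
\end{equation}
The argument gives the following stronger statement.

\begin{theorem}\label{thm:main}
Let $\delta=1/50$. There are universal constants $\ep_*\in(0,1)$ and $C_*$ with the following property. Let $s\ge2$ be an integer, $0<\kappa\le\nu\le1$, $0\le n_\ini\in L^1\cap H^s$ and $\omega_\ini\in H^s$. Set $M=\|n_\ini\|_{L^1}$ and $K=1+\|n_\ini\|_\cA+M^{3/2}$. If
\begin{equation}\label{small}
\ep:=\kappa/\nu\le\ep_*K^{-8},\qquad\|\omega_\ini\|_\cA\le\ep_*\kappa^{1/2},
\end{equation}
then the regular solution of \eqref{PKSNS} is global, $(n,\omega)\in C([0,\infty);H^s)$, and
\begin{equation}\label{ED2}
\big\|e^{\delta\kappa^{1/3}|\pa_x|^{2/3}t}n(t)\big\|_\cA\le C_*K,\qquad
\big\|e^{\delta\kappa^{1/3}|\pa_x|^{2/3}t}\omega(t)\big\|_\cA\le\kappa^{1/2},\qquad\forall t\ge0.
\end{equation}
\end{theorem}

\begin{rmk}
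The proof in \cite{He}, the only earlier one we know of, passes to the coordinates $(x-ty,y)$ and propagates four $H^s$ quantities. It estimates the nonlinear interactions one at a time, and bounds $n_0$ by differential inequalities and an induction on the order of differentiation. Three observations allow us to dispense with these steps.
\begin{enumerate}
\item The mean flow can be kept in the linear operator, and this needs only an $L^2$ bound on $\omega_0$. Hence no $y$-derivative has to be propagated.
\item The force on the fluid has the same form $\na\cdot(f\na^\perp\phi)$ as the two transport terms. One product estimate covers all three, and its proof also covers the aggregation term, except for the self-interaction of $n_0$.
\item The Duhamel integral of this self-interaction is bounded, pointwise in frequency, in terms of the mass alone.
\end{enumerate}
The longer argument of \cite{He} also yields uniform $H^s$ bounds in the moving coordinates. These are not part of Theorem \ref{thm:He}, and we do not claim them.
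\end{rmk}

\begin{rmk}
The tools below have the following origins. Bounded multipliers of arctangent type are used in \cite{Zil,BVW,He}. For their time-independent form in the original coordinates, see \cite{DWZ,WZ} and, in chemotaxis, \cite{CWY}. We take the idea of viewing such a multiplier as a singular integral from J.~Bedrossian, S.~He, S.~Iyer and F.~Wang \cite{BHIW}. Summing space-time norms of the modes in $\ell^1$ follows Q.~Chen, T.~Li, D.~Wei and Z.~Zhang \cite{CLWZ}; this is done for a PKS-NS system near the Taylor-Couette flow in \cite{CWW}. For the Navier-Stokes equations on $\Torus\times\rr$, N.~Masmoudi and W.~Zhao \cite{MZ} showed that the threshold $\nu^{1/2}$ needs no $y$-regularity of the vorticity. Lemma \ref{lem:avg} uses the frequency splitting behind Nash's inequality \cite{Nash}. No result of these papers is assumed.
\end{rmk}

Section \ref{sec:sketch} reduces both theorems to a bootstrap proposition, whose two halves are proved in Sections \ref{sec:fluid} and \ref{sec:cell}. The appendix contains the local theory.

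\section{Sketch of the Proof}\label{sec:sketch}
The Biot-Savart law reads
\[
u=(U(t,y),0)+u_\nq,\qquad \pa_yU=-\omega_0,\qquad u_\nq=\na^\perp\Delta^{-1}\omega_\nq .
\]
The mean flow $U$ is continuous but may be unbounded. It is determined up to a continuous function of $t$. Changing this function translates the solution in $x$, which affects none of our norms. Set
\[
\cL_\mu:=\pa_t+(y+U)\pa_x-\mu\Delta .
\]
Since $\na^\perp\cdot(n\na c)=-\na\cdot(n\na^\perp c)$, the system \eqref{PKSNS} becomes
\begin{subequations}
\begin{align}
\cL_\kappa n&=-\na\cdot(nu_\nq+\kappa n\na c),\label{eq_n}\\
\cL_\nu\omega&=-\na\cdot(\omega u_\nq+\kappa n\na^\perp c).\label{eq_om}
\end{align}
\end{subequations}
A solution is \emph{regular} on $[0,T]$ if $n,\omega\in Z_T:=C([0,T];H^s)\cap L^2(0,T;H^{s+1})$. The following routine result is proved in the appendix.

\begin{theorem}\label{thm:local}
Let $s\ge2$ be an integer, $0<\kappa\le\nu\le1$, $0\le n_\ini\in L^1\cap H^s$ and $\omega_\ini\in H^s$. Then \eqref{PKSNS} has a regular solution on a maximal interval $[0,T_{\max})$, unique up to the translations above. It satisfies $n\ge0$ and $\|n(t)\|_{L^1}\le M$. If $\|(n,\omega)(t)\|_{L^2}$ is bounded on $[0,T_{\max})$, then $T_{\max}=\infty$.
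\end{theorem}

Fix $R\ge1$ and define the weights
\begin{equation}\label{weights}
a_k(t):=\exp\big(\delta\kappa^{1/3}\min\{|k|,R\}^{2/3}\,t\big),\qquad\text{so that}\qquad a_{j+m}\le a_ja_m .
\end{equation}
The cutoff $R$ only ensures that the norms below are finite, and no constant in our estimates depends on it. On a time interval $[0,T]$, we measure the unknowns by $\|f\|_X:=\sum_k[f]_k$, where
\[
[f]_k:=\|a_kf_k\|_{L^\infty L^2}+\kappa^{1/4}|k|^{1/2}\|a_kf_k\|_{L^2L^2}+|k|^{1/2}\|a_kf_k\|_{L^2H^{-1}}.
\]
The second term records dissipation and the third records inviscid damping. Both vanish for $k=0$. We measure fluxes $F=(F^{(1)},F^{(2)})$ by
\[
\|F\|_Y:=\sum_k\Big(\kappa^{1/4}|k|^{1/2}\|a_kF_k^{(1)}\|_{L^2L^2}+\|a_kF_k^{(2)}\|_{L^2L^2}\Big).
\]

Let $C_0\ge1$ be the universal constant of Lemma \ref{lem:lin} below, and choose
\[
\theta:=\frac1{100C_0},\qquad\ep_*:=\Big(\frac{\theta}{4C_0}\Big)^8,\qquad C_*:=2C_0.
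\]
Since $\nu\le1$, the condition \eqref{small} gives
\begin{equation}\label{small2}
\kappa^{1/4}(4C_0K)^2\le\ep^{1/4}(4C_0K)^2\le\theta^2,\qquad\|\omega_\ini\|_\cA\le\theta^2\kappa^{1/2}.
\end{equation}
The bootstrap \textbf{hypotheses} on $[0,T]$ are
\begin{equation}\label{hyp}
\|\omega\|_X\le2\theta\kappa^{1/2},\qquad\|n\|_X\le4C_0K.
\end{equation}

\begin{pro}\label{pro:boot}
In the setting of Theorem \ref{thm:main}, let $0<T<T_{\max}$. If \eqref{hyp} holds on $[0,T]$, then on the same interval
\begin{subequations}\label{con}
\begin{align}
\|\omega\|_X&\le\theta\kappa^{1/2},\label{con_om}\\
\|n\|_X&\le2C_0K.\label{con_n}
\end{align}
\end{subequations}
\end{pro}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $f\in\{n,\omega\}$, each $[f]_k$ is continuous in $T$ and is $O((1+|k|)^{1/2-s})$, locally uniformly in $T\in[0,T_{\max})$. As $s\ge2$, the norm $\|f\|_X$ is continuous in $T$. At $T=0$ it equals $\|f(0)\|_\cA$, so \eqref{con} holds there. By Proposition \ref{pro:boot} and continuity, \eqref{con} holds for all $T<T_{\max}$. Then \eqref{embed} and Theorem \ref{thm:local} give $T_{\max}=\infty$. Letting $R\to\infty$, we obtain \eqref{ED2} by monotone convergence.
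\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:He}]
Let $D=\|n_\ini\|_{L^1\cap H^s}$, $\bar K=1+D+D^{3/2}$ and $\ep_0=\ep_*^2\bar K^{-8}$. By \eqref{embed}, we have $K\le\bar K$ and $\|\omega_\ini\|_\cA\le\ep\nu^{1/2}=\ep^{1/2}\kappa^{1/2}$. Hence $\ep\le\ep_0$ implies \eqref{small}. Now \eqref{ED2} and \eqref{embed} give \eqref{ED} with $\mathcal B=\sqrt{2\pi}\,(C_*\bar K+1)$.
\end{proof}

\subsection{Notations}
Norms of a mode $f_k$ are taken over $y\in\rr$, and $L^pE$ stands for $L^p(0,T;E)$. We write $\|\cdot\|$ and $\lan g,h\ran=\int g\bar h\,dy$ for the norm and inner product of $L^2(\rr)$. The Fourier transform is $\widehat h(\eta)=\int he^{-i\eta y}dy$, and $\|h\|_{H^{-1}}^2=\lan(1-\pa_y^2)^{-1}h,h\ran$. We fix $\chi\in C_c^\infty(\rr;[0,1])$ equal to $1$ near $0$, and set $\chi_\rho(y)=\chi(y/\rho)$. Outside the appendix, $C$ denotes a universal constant.

\section{Vorticity Estimates}\label{sec:fluid}
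The bound \eqref{con_om} follows from two lemmas, which will be used again for the cell density.

\begin{lem}[Linear estimate]\label{lem:lin}
Let $\kappa\le\mu\le1$, and let $U$ be continuous with $\|\pa_yU\|_{L^\infty L^2}\le\delta\kappa^{1/2}$. Suppose that $f\in C([0,T];L^2)\cap L^2H^2$ and $F\in L^2H^1$ are real and satisfy $\cL_\mu f=\na\cdot F$. Then, with a universal $C_0\ge1$,
\[
\|f\|_X\le C_0\big(\|f(0)\|_\cA+(\kappa\mu)^{-1/4}\|F\|_Y\big).
\]
\end{lem}

\begin{lem}[Product estimates]\label{lem:prod}
Let $\phi=(1-\Delta)^{-1}g$ or $\phi=(-\Delta)^{-1}g_\nq$. Then
\begin{align}
\|f\na^\perp\phi\|_Y&\le3\|f\|_X\|g\|_X,\label{prod1}\\
\|f\na\phi-f_0\na\phi_0\|_Y&\le4\kappa^{-1/4}\|f\|_X\|g\|_X.\label{prod2}
\end{align}
\end{lem}

\begin{proof}[Proof of \eqref{con_om}]
By \eqref{hyp}, $\|\pa_yU\|_{L^\infty L^2}=[\omega]_0\le2\theta\kappa^{1/2}\le\delta\kappa^{1/2}$, so Lemma \ref{lem:lin} is available. We apply it to \eqref{eq_om} and use \eqref{prod1} for both fluxes:
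\[
\|\omega\|_X\le C_0\|\omega_\ini\|_\cA+3C_0(\kappa\nu)^{-1/4}\big(\|\omega\|_X^2+\kappa\|n\|_X^2\big).
\]
Since $\kappa^{1/2}(\kappa\nu)^{-1/4}=\ep^{1/4}\le1$, the bounds \eqref{small2} and \eqref{hyp} give
\[
\kappa^{-1/2}\|\omega\|_X\le C_0\theta^2+3C_0\ep^{1/4}\big(4\theta^2+(4C_0K)^2\big)\le16C_0\theta^2\le\theta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lin}]
We estimate each $[f]_k$ separately. For $k=0$, the energy estimate for the heat equation gives $[f]_0\le\|f_0(0)\|+\mu^{-1/2}\|F_0^{(2)}\|_{L^2L^2}$, which suffices because $\mu\ge\kappa$. Since $f_{-k}=\overline{f_k}$, it remains to treat $k\ge1$. Set $\lambda=\mu^{1/3}k^{2/3}$, $h=a_kf_k$ and $(P,Q)=a_kF_k$. Then
\begin{equation}\label{eq_h}
\pa_th+ik(y+U)h=g,\qquad g:=\gamma h-\mu(k^2-\pa_y^2)h+ikP+\pa_yQ\in L^2L^2,
\end{equation}
where $\gamma=a_k'/a_k\in[0,\delta\lambda]$.

For $\ell\ge1$, let $J_\ell$ be the Fourier multiplier with symbol $\arctan(\eta/\ell)=\int_0^\infty e^{-\ell y}\frac{\sin\eta y}{y}\,dy$. It is the convolution with $\frac i2\,\mathrm{p.v.}\,e^{-\ell|y|}/y$. Therefore the commutator $ik[y+U,J_\ell]$ has the kernel
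\[
-\frac k2e^{-\ell|y-y'|}-\frac k2e^{-\ell|y-y'|}\,\frac{U(t,y)-U(t,y')}{y-y'}.
\]
The first term is the kernel of $-k\ell(\ell^2-\pa_y^2)^{-1}$. By the Cauchy-Schwarz inequality, $|U(t,y)-U(t,y')|\le\delta\mu^{1/2}|y-y'|^{1/2}$. So by Young's convolution inequality, the second term defines an operator on $L^2$ of norm at most $\delta\mu^{1/2}k\int_0^\infty e^{-\ell y}y^{-1/2}dy\le2\delta\mu^{1/2}k$. It follows that
\begin{equation}\label{comm}
\begin{aligned}
\frac d{dt}\lan J_\ell h,h\ran&=\lan ik[y+U,J_\ell]h,h\ran+2\re\lan J_\ell h,g\ran\\
&\le-k\ell\lan(\ell^2-\pa_y^2)^{-1}h,h\ran+2\delta\mu^{1/2}k\|h\|^2+2\re\lan J_\ell h,g\ran .
\end{aligned}
\end{equation}
Likewise $\frac d{dt}\|h\|^2=2\re\lan h,g\ran$. The growth of $y+U$ is harmless in these two identities: the pair $(\chi_\rho h,\chi_\rho g)$ also solves the first equation in \eqref{eq_h}, and we may let $\rho\to\infty$ after integrating in time.

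Now take $\ell=(k/\mu)^{1/3}\ge1$ and $\cM=5+J_1+J_\ell$. The symbol of $\cM$ lies in $[1,9]$, so
\[
2\re\lan\cM h,g\ran\le18\delta\lambda\|h\|^2-2\mu k^2\|h\|^2-2\mu\|\pa_yh\|^2+18\big(k\|P\|\|h\|+\|Q\|\|\pa_yh\|\big).
\]
Since $k/\ell=\mu\ell^2=\lambda$, we also have
\[
\frac{k\ell}{\ell^2+\eta^2}+\mu\eta^2=\lambda\Big(\frac1{1+(\eta/\ell)^2}+(\eta/\ell)^2\Big)\ge\lambda .
\]
Combining these two bounds with \eqref{comm} for $J_1$ and $J_\ell$, we get
\begin{multline*}
\frac d{dt}\lan\cM h,h\ran+k\|h\|_{H^{-1}}^2+(\lambda+\mu k^2)\|h\|^2+\mu\|\pa_yh\|^2\\
\le\delta(18\lambda+4\mu^{1/2}k)\|h\|^2+18\big(k\|P\|\|h\|+\|Q\|\|\pa_yh\|\big).
\end{multline*}
Note that $\mu^{1/2}k=\lambda^{3/2}\le\lambda+\lambda^3=\lambda+\mu k^2$. As $22\delta\le\frac12$, we can absorb the first term on the right and keep $\frac12\mu^{1/2}k\|h\|^2$ on the left. Young's inequality then gives
\[
\frac d{dt}\lan\cM h,h\ran+k\|h\|_{H^{-1}}^2+\frac14\mu^{1/2}k\|h\|^2\le C\big(\mu^{-1/2}k\|P\|^2+\mu^{-1}\|Q\|^2\big).
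\]
We integrate in time and use $\mu\ge\kappa$ to obtain
\[
[f]_k\le C\|f_k(0)\|+C(\kappa\mu)^{-1/4}\big(\kappa^{1/4}k^{1/2}\|P\|_{L^2L^2}+\|Q\|_{L^2L^2}\big).
\]
Summation over $k$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:prod}]
Each mode $\phi_m$ either vanishes or satisfies $\widehat\phi_m=\widehat g_m/(\sigma^2+\eta^2)$ with $\sigma\ge\max\{1,|m|\}$. Let $b$ be either of $\pa_x\phi$, $\pa_y\phi$. Then
\[
|\widehat b_m|\le\frac{|\widehat g_m|}{(1+\eta^2)^{1/2}},\qquad
|m\widehat\phi_m|\le\frac{|m|}{(\sigma^2+\eta^2)^{1/2}}\,\frac{|\widehat g_m|}{(1+\eta^2)^{1/2}} .
\]
Fourier inversion and the Cauchy-Schwarz inequality give
\[
\|b_m\|_{L^\infty}\le\|g_m\|,\qquad\|(\pa_x\phi)_m\|_{L^\infty}\le|m|^{1/2}\|g_m\|_{H^{-1}} .
\]
We now use \eqref{weights} and H\"older's inequality in time. The factor that carries the half power of its frequency goes in $L^2_t$, and the other factor goes in $L^\infty_t$. For all $j,m\in\mathbb Z$, this yields
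\begin{align}
\kappa^{1/4}\big(|j|^{1/2}+|m|^{1/2}\big)\|a_{j+m}f_jb_m\|_{L^2L^2}&\le2[f]_j[g]_m,\label{p1}\\
\|a_{j+m}f_j(\pa_x\phi)_m\|_{L^2L^2}&\le[f]_j[g]_m.\label{p2}
\end{align}
It remains to sum over $(j,m)$. Since $|j+m|^{1/2}\le|j|^{1/2}+|m|^{1/2}$, the first component of either flux contributes at most $2\|f\|_X\|g\|_X$ to the $Y$-norm, by \eqref{p1}. The second component of $f\na^\perp\phi$ is $f\pa_x\phi$, so \eqref{p2} completes the proof of \eqref{prod1}. In \eqref{prod2} the pair $(j,m)=(0,0)$ is absent, so $|j|^{1/2}+|m|^{1/2}\ge1$. Hence, by \eqref{p1} again, the second component contributes at most $2\kappa^{-1/4}\|f\|_X\|g\|_X$.
\end{proof}

\section{Cell Density Estimates}\label{sec:cell}
The only flux in \eqref{eq_n} that Lemma \ref{lem:prod} does not cover is $\kappa n_0\na c_0$. We remove it by setting
\[
\tilde n:=n-r,\qquad r(t,y):=-\kappa\int_0^te^{\kappa(t-\tau)\pa_y^2}\,\pa_y(n_0\pa_yc_0)(\tau)\,d\tau .
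\]
The function $r$ belongs to $Z_T$ and does not depend on $x$. Therefore
\begin{equation}\label{eq_nt}
\cL_\kappa\tilde n=-\na\cdot\big(nu_\nq+\kappa(n\na c-n_0\na c_0)\big),\qquad\tilde n(0)=n_\ini .
\end{equation}

\begin{lem}[The $x$-average]\label{lem:avg}
We have $\|n\|_X\le\|\tilde n\|_X+M^{3/2}$.
\end{lem}

\begin{proof}
Only the zero modes of $n$ and $\tilde n$ differ. By Theorem \ref{thm:local}, $|\widehat n_0|\le\|n_0\|_{L^1}\le M$. Since $c_0=\frac12e^{-|y|}*n_0$, we also have $\|\pa_yc_0\|_{L^\infty}\le M$, and so $\|n_0\pa_yc_0\|_{L^1}\le M^2$. Thus
\[
|\widehat r(t,\eta)|\le\kappa|\eta|M^2\int_0^te^{-\kappa\eta^2(t-\tau)}d\tau\le\frac{M^2}{|\eta|}.
\]
It follows that $|\widehat n_0|\le|\widehat{\tilde n}_0|+\min\{M,M^2/|\eta|\}$. The square of the last term has integral $4M^3$. Plancherel's identity gives $\|n_0(t)\|\le\|\tilde n_0(t)\|+M^{3/2}$, as required.
\end{proof}

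\begin{proof}[Proof of \eqref{con_n}]
We apply Lemma \ref{lem:lin} with $\mu=\kappa$ to \eqref{eq_nt}. Lemmas \ref{lem:prod} and \ref{lem:avg}, followed by \eqref{small2} and \eqref{hyp}, give
\begin{align*}
\|n\|_X&\le M^{3/2}+C_0\|n_\ini\|_\cA+3C_0\kappa^{-1/2}\|\omega\|_X\|n\|_X+4C_0\kappa^{1/4}\|n\|_X^2\\
&\le C_0K+24C_0^2\theta K+4C_0\theta^2\le2C_0K .
\end{align*}
Together with Section \ref{sec:fluid}, this proves Proposition \ref{pro:boot}.
\end{proof}

\appendix
\section{Local Theory}
\begin{proof}[Proof of Theorem \ref{thm:local}]
Constants may now depend on $s$, $\kappa$ and $\nu$. As before, energy identities involving an unbounded shear are justified with the cutoffs $\chi_\rho$, which commute with the shear.

\emph{Existence and uniqueness.} Let $U_\ini$ be a primitive of $-(\omega_\ini)_0$ and set $V=y+U_\ini$. The derivatives of $V$ of orders $1,\dots,s$ are bounded by $C(1+\|\omega_\ini\|_{H^s})$. For $\mu\in\{\kappa,\nu\}$ and $T\le1$, the linear Cauchy problem for $(\pa_t+V\pa_x-\mu\Delta)f=g$ thus has a unique solution, with
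\[
\|f\|_{Z_T}\le C(\|\omega_\ini\|_{H^s})\big(\|f(0)\|_{H^s}+\|g\|_{L^2H^{s-1}}\big).
\]
This is the usual energy estimate. Only derivatives of $V$ enter it, so existence follows from the case of the bounded coefficients $\rho\arctan(V/\rho)$ as $\rho\to\infty$.

Write $U=U_\ini+w(t,y)$ and $G=\omega u_\nq+\kappa n\na^\perp c$, and consider the system
\begin{align*}
(\pa_t+V\pa_x-\kappa\Delta)n&=-\pa_x(wn)-\na\cdot(nu_\nq+\kappa n\na c),\\
(\pa_t+V\pa_x-\nu\Delta)\omega&=-\pa_x(w\omega)-\na\cdot G,\\
(\pa_t-\nu\pa_y^2)w&=\nu U_\ini''+G^{(2)}_0,\qquad w(0)=0 .
\end{align*}
Apart from the fixed term $\nu U_\ini''\in H^{s-1}$, the right sides are bounded quadratic maps of $(n,\omega,w)$ from $H^s$ to $H^{s-1}$, because $H^s$ is an algebra. Since $\|g\|_{L^2H^{s-1}}\le T^{1/2}\|g\|_{L^\infty H^{s-1}}$, the contraction principle gives a unique solution in $Z_T^3$. The time $T$ depends on the data only through $\|(n_\ini,\omega_\ini)\|_{H^s}$.

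The function $\pa_y(U_\ini+w)+\omega_0\in C([0,T];L^2)$ solves the heat equation with zero data, so it vanishes. Hence $(n,\omega)$ solves \eqref{PKSNS}. Conversely, given a regular solution, define $w$ by the third equation. The same argument shows that $U-U_\ini-w$ depends only on $t$, so a translate of the solution solves the system above. This proves uniqueness.

\emph{Sign and mass.} With $b=(y,0)+u+\kappa\na c$, we have $\pa_tn+\na\cdot(bn)=\kappa\Delta n$. By Kato's inequality, the functions $n_\pm=\max\{\pm n,0\}$ satisfy $\pa_tn_\pm+\na\cdot(bn_\pm)\le\kappa\Delta n_\pm$ in distributions. Testing with $\chi_\rho$ gives
\[
\int n_\pm(t)\chi_\rho\le\int(n_\ini)_\pm+C\int_0^t\big(\rho^{-1}\|b^{(2)}\|_{L^2}+\rho^{-3/2}\big)\|n\|_{L^2}\,d\tau .
\]
Here $b^{(2)}=u_\nq^{(2)}+\kappa\pa_yc\in C([0,T];L^2)$. Letting $\rho\to\infty$, we find $n\ge0$ and $\|n(t)\|_{L^1}\le M$.

\emph{Continuation.} Let $z=(n,\omega)$. In the $H^s$ energy estimate for \eqref{PKSNS}, we write the nonlinear terms in divergence form and integrate by parts once. The transport terms with no derivative on the velocity vanish. By the Leibniz rule,
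\[
\frac12\frac d{dt}\|z\|_{H^s}^2+\kappa\|\na z\|_{H^s}^2\le C\|z\|_{H^s}^2+C\|z\|_{H^{s+1}}\sum_{i+j\le s}\big(\mathbf 1_{i\ge1}\|\na^iu\|_{L^4}+\|\na^{i+1}c\|_{L^4}\big)\|\na^jz\|_{L^4}.
\]
We have $\|\na u\|_{H^i}+\|c\|_{H^{i+2}}\le C\|z\|_{H^i}$ and $H^{1/2}\subset L^4$. So, by interpolation, each summand is at most
\[
C\|z\|_{H^i}\|z\|_{H^{j+1/2}}\le C\|z\|_{L^2}^{2-\beta}\|z\|_{H^{s+1}}^\beta,\qquad\beta=\frac{s+1/2}{s+1}<1 .
\]
If $\|z\|_{L^2}\le\Lambda$ on $[0,T_{\max})$, Young's inequality gives $\frac d{dt}\|z\|_{H^s}^2\le C(\Lambda)(1+\|z\|_{H^s}^2)$. Then $\|z\|_{H^s}$ is bounded on bounded time intervals, and the existence result rules out $T_{\max}<\infty$.
\end{proof}

\end{document}
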